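\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kazhdan Groups with the Largest Possible\\ Number of Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group with $n$ generators and a spectral gap $\delta$ in all its unitary representations has at most $\exp(\beta' nN^2)$ irreducible unitary representations of dimension $N$, where $\beta'$ depends only on $\delta$. We show that this bound is sharp up to the value of $\beta'$, as predicted by Pisier. The groups, which depend on $n$ and $N$, have finite index in a power of $O(N,\Z[1/2])$. On the way we prove that the groups $O(N,\Z[1/2])$ have generating sets of bounded size with a Kazhdan constant independent of $N$. An appendix contains an inequality, based on the root system $E_8$, that is needed to reach the order $N^2$ without loss.
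\end{abstract}

\noindent Let $g_1,\dots,g_n$ be elements of a discrete group $G$, repetitions being allowed. We will say that they have \emph{gap} $\delta$ if
\begin{equation}\label{gap}
\Big\|\sum\nolimits_1^n\pi(g_j)\Big\|\le n(1-\delta)
\end{equation}
for every unitary representation $\pi$ of $G$ with no non-zero invariant vector. The groups that admit such a tuple for some $\delta>0$ are the Kazhdan groups, see \cite{BHV}. Let $\cl I_G(N)$ be the set of classes of irreducible unitary representations of $G$ of dimension $N$. By work of Wassermann \cite{Was} and of de la Harpe, Robertson and Valette \cite{HRV}, \eqref{gap} implies
\begin{equation}\label{hrv}
|\cl I_G(N)|\le\exp(\beta'_\delta nN^2).
\end{equation}
The reason is that the tuples $(\pi(g_j))_j$, $\pi\in\cl I_G(N)$, are well separated points of $U(N)^n$, so that a volume estimate applies.

Pisier \cite{P1} showed that the volume estimate itself cannot be improved: $U(N)^n$ contains $\exp(\beta nN^2)$ well separated quantum expanders. In \cite[Remark 1.6]{P1} he predicted that the same growth occurs for groups, that is, that $|\cl I_G(N)|$ can be as large as $\exp(cN^2)$ when $n$ and $\delta$ are fixed and $G$ is allowed to vary with $N$. The examples of Meshulam and Wigderson \cite{MW} give $\exp(cN)$. Later Pisier \cite{P2} reached $\exp(cN^2)$ with \eqref{gap} required only for one finite dimensional representation of the form $\pi\otimes\bar\pi$. The question for finite groups, due to Wigderson, is studied in the recent paper \cite{Je}, and \cite{Mc} gives another proof of the upper bound.

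Our main result, stated in \S 1, confirms the prediction, with the right dependence on $n$ as well. For any $0<\delta<1$, and for all large $n$ and $N$, we construct a group $G$ with $n$ generators having gap $\delta$ and such that
$$|\cl I_G(N)|\ge\exp(\beta_\delta nN^2).$$

The group is easy to describe. Let $\Lambda_N$ be the group of $N\times N$ orthogonal matrices with entries in $\Z[1/2]$. We take a binary code $T$ of length proportional to $nN^2$, and we write each word $t\in T$, as signs divided by a multiple of $\sqrt N$, into the corners of matrices $u_1(t),\dots,u_m(t)\in\Lambda_N$, where $m$ is proportional to $n$. Then $G\subset\Lambda_N^T$ is generated by the diagonal subgroup and the elements $u_j=(u_j(t))_{t\in T}$. Each coordinate is an irreducible representation of dimension $N$. The whole difficulty is to prove \eqref{gap}, which concerns all tensor products of these coordinates, all finite quotients of $G$, and all infinite dimensional representations.

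In \S 2 we deal with the diagonal. We show that $\Lambda_N$ has a generating set of bounded size with a Kazhdan constant independent of $N$. This is an analogue, for a group without unipotent elements, of Kassabov's theorem \cite{Ka2} on $SL_N(\Z)$. It reduces the problem to a vector $v$ that is fixed by the diagonal and moved by about $\vp$ by the $u_j$.

In \S 3 we show that such a vector cannot exist in a non-trivial irreducible representation, \emph{provided} it is also almost fixed by the elements that equal ${\rm diag}(-1,-1,1,\dots,1)$ on an arbitrary subset of $T$ and $1$ elsewhere. This extra condition forces the representation to sit in a tensor power of order much smaller than $N$, where one can compute.

In \S 4 we prove that the extra condition always holds. By the inequality of the appendix, after a small change of $v$ the reflection in a typical column of $u_j$ moves $v$ by only $O(\vp/\sqrt N)$. On the other hand, a word of length $O(\sqrt N)$ in such reflections, modelled on Grover's search algorithm \cite{Gr}, reads one letter of $t$ exactly. The two square roots cancel. The argument of Ershov and Jaikin-Zapirain \cite{EJ} then takes us from single letters to arbitrary subsets of $T$.

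As in Pisier's formulation, our group depends on $N$. We do not know whether one Kazhdan group can serve for infinitely many $N$; see the problems at the end of \S 4.

\section{Kazhdan Groups and Quantum Expanders}

All representations are unitary. The letters $C,c$ denote positive absolute constants that may change from line to line, and $\tau$ denotes the normalized trace of a matrix algebra. If $H$ is a subgroup of a group represented on a Hilbert space, $P_H$ is the orthogonal projection onto the $H$-fixed vectors.

\begin{thm}\label{main}
There is an integer $N_0$ with the following property. For any $0<\delta<1$ there are $\beta_\delta>0$ and $n_0(\delta)$ such that, for all $n\ge n_0(\delta)$ and $N\ge N_0$, some group $G$ has generators $g_1,\dots,g_n$ with gap $\delta$ and satisfies
$$|\cl I_G(N)|\ge\exp(\beta_\delta nN^2).$$
\end{thm}

\begin{rem}
By \eqref{hrv} this is optimal in both $n$ and $N$. Applying \eqref{gap} to $\pi\otimes\bar\pi'$, and to the non-trivial part of $\pi\otimes\bar\pi$, we see that the tuples $(\pi(g_j))_j$ form a $\delta$-separated family of quantum expanders. So for $N\ge N_0$ we recover packings of the size found in \cite[Theorem 1.3]{P1}.
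\end{rem}

Put $R=\Z[1/2]$ and $\Lambda_N=O(N,R)$. For $I\subset\{1,\dots,N\}$ let $\Lambda_I$ be the subgroup that fixes the basis vectors $e_i$, $i\notin I$. By Lagrange's theorem every non-negative element of $R$ is a sum of four squares in $R$. If $x\in R^N$ and $|x|^2$ is a power of $2$, the reflection $r_x$ in the hyperplane $x^\perp$ belongs to $\Lambda_N$. We set
$$h=\tfrac12(e_1+e_2+e_3+e_4),\qquad \sigma=r_{e_1}r_{e_2}.$$
Let $\Omega_N\subset\Lambda_N$ be the common kernel of the determinant and the spinor norm. Let $E$ be the group of order $4$ generated by $r_{e_N}$ and the transposition $(N-2,N-1)$.

\begin{lem}\label{basic}
{\rm (i)} $\Lambda_N$ is transitive on the unit vectors of $R^N$. For $N\ge4$ it is generated by $r_h$ and the signed permutations.

{\rm (ii)} For $N\ge8$, $\Lambda_N$ has property {\rm (T)} and is dense in $O(N)$.

{\rm (iii)} For $N\ge8$, $\Lambda_N=\Omega_N\rtimes E$. The products $r_xr_y$, with $x,y\in R^N$ orthonormal, form the conjugacy class of $\sigma$ in $\Omega_N$. This class contains the double transpositions and generates $\Omega_N$. The group $\Omega_N$ is perfect.
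\end{lem}

\begin{proof}
(i) This is known, see \cite{AGR}. Write a unit vector as $2^{-k}z$ with $z\in\Z^N$ and $k\ge1$. The number of odd entries of $z$ is a multiple of $4$. Move four of them to the first four places, with signs such that their sum is $2$ mod $4$. Then $r_h$ makes them even. Repeating this, we lower $k$ to $0$. Generation follows by induction on $N$; for $N\le3$ the same argument shows that there are only signed permutations.

(ii) $SO(N,R)$ is a lattice in $SO(N,\Q_2)$. This group has rank at least $(N-4)/2\ge2$, which gives (T), see \cite{BHV}. The closure of $\Lambda_N$ in $O(N)$ is infinite, and the signed permutations act irreducibly on $\mathfrak{so}_N$. So the closure is $O(N)$.

(iii) Let $H$ be the normal closure of $\sigma$ in $\Lambda_N$. By (i) the conjugates of $\sigma$ are the stated products. The choice $x,y=\frac12(e_1-e_3)\pm\frac12(e_2-e_4)$ gives the permutation $(13)(24)$, so $H$ contains the alternating group. Modulo $H$, all transpositions agree, and so do $r_h$ and the $r_{e_i}$. Hence $\Lambda_N=HE$. The pair (determinant, spinor norm) is trivial on $H$ and injective on $E$, so $H=\Omega_N$. Finally, $E$ commutes with $\sigma$, and a conjugate of $\sigma$ lies in the alternating group, which is perfect.
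\end{proof}

We now construct the groups. From here on $N$ is larger than a suitable absolute constant, unless stated otherwise. Let $\nu$ be the largest power of $4$ with $72\nu\le N$, and put $a=(8\sqrt\nu)^{-1}$, which is invertible in $R$. Call a $\nu\times\nu$ matrix of signs \emph{good} if its operator norm is at most $4\sqrt\nu$. For large $\nu$ at least half of all sign matrices are good, since the norm of a random one is $(2+o(1))\sqrt\nu$ in probability.

\begin{lem}\label{dil}
If $s$ is good, there are orthonormal vectors $x_1,\dots,x_\nu\in R^{7\nu}$ such that $\la x_c,e_b\ra=a\,s_{bc}$ for all $b,c\le\nu$.
\end{lem}

\begin{proof}
Put $X=as$, so that $\|X\|\le\frac12$. We can choose $Y\in M_\nu(R)$ such that $K=\frac12I-X^*X-Y^*Y$ is as small as we like. Let $Z$ be the upper triangular matrix with diagonal entries $\frac12$ such that $Z^*Z$ and $K$ agree off the diagonal. It is found row by row, it has entries in $R$, and it tends to $\frac12I$ when $K\to0$. Then $I-X^*X-Y^*Y-Z^*Z$ is diagonal, with entries close to $\frac14$. By the four squares theorem it equals $Z'^*Z'$ for a $4\nu\times\nu$ matrix $Z'$ over $R$. Stack $X,Y,Z,Z'$ and take the columns.
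\end{proof}

Let $V=R^{8\nu+6}$, with basis $e_1,\dots,e_{7\nu},\ e'_1,\dots,e'_\nu,\ f_1,\dots,f_6$. We regard $R^8\otimes V$ as a coordinate subspace of $R^N$. For a good $s$, the involution $\prod_cr_{e'_c-x_c}$ of $V$ exchanges $e'_c$ with $x_c$ and fixes the $f_i$. We define
$$u[s]=I_8\otimes\prod\nolimits_cr_{e'_c-x_c}\ \hbox{ on }R^8\otimes V,\qquad u[s]=I\ \hbox{ on the orthogonal complement.}$$
This is a product of $8\nu$ reflections in vectors of squared length $2$, so $u[s]\in\Omega_N$.

Fix $m\ge1$. By the Gilbert--Varshamov bound there is a linear code $\cl C\subset\F_2^{m\nu^2}$, of dimension at least $m\nu^2/4$, whose non-zero words have weight at least $m\nu^2/10$. We write its words as $t=(t_{jbc})$ with $j\le m$ and $b,c\le\nu$. Given signs $(s^0_{jbc})$, let $s_j(t)$ be the matrix $(s^0_{jbc}(-1)^{t_{jbc}})_{b,c}$, and let $T$ be the set of $t\in\cl C$ such that $s_1(t),\dots,s_m(t)$ are all good. By averaging, we may choose $s^0$ so that
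\begin{equation}\label{card}
|T|\ge2^{-m}|\cl C|\ge\exp(c\,mN^2).
\end{equation}
Put $u_j(t)=u[s_j(t)]$ and $u_j=(u_j(t))_{t\in T}\in\Omega_N^T$. With $c_1=10^{-5}$ we have
\begin{equation}\label{sep}
\frac1m\sum\nolimits_j|\tau(u_j(t)^*u_j(t'))|\le1-c_1\qquad(t\ne t').
\end{equation}
Indeed, if $s,s'$ differ in $k$ entries, then ${\rm tr}(u[s]^*u[s'])=N-\frac12\|u[s]-u[s']\|_{HS}^2\le N-16a^2k$. This trace is non-negative, because $u[s]^*u[s']-I$ has rank at most $16\nu$. It remains to note that $16a^2\nu^2/10=\nu/40$ and $\nu>N/288$.

Let $D\subset\Lambda_N^T$ be the diagonal subgroup, which we identify with $\Lambda_N$. Our group is
$$G=D\cdot\Omega_N^T.$$
It has finite index in $\Lambda_N^T$, and $\Omega_N^T$ is normal of index $4$ in it. For $g\in\Omega_N$ and $A\subset T$, we denote by $g^A\in G$ the element equal to $g$ on $A$ and to $1$ off $A$.

Theorem \ref{main} follows from the next two statements, which are proved in \S 2 and \S 4.

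\begin{thm}\label{unif}
There is a set $\Sigma_N\subset\Lambda_N$ with $|\Sigma_N|\le C$ such that, for every representation $\pi$ of $\Lambda_N$ and every vector $v$,
$$\|v-P_{\Lambda_N}v\|\le C\max\nolimits_{g\in\Sigma_N}\|\pi(g)v-v\|.$$
\end{thm}

\begin{pro}\label{key}
There is an absolute constant $\vp_0>0$ such that, if an irreducible representation $\pi$ of $G$ has a $D$-fixed unit vector $v$ with $m^{-1}\sum_j\|\pi(u_j)v-v\|^2\le\vp_0^2$, then $\pi$ is trivial.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
The coordinates $G\to O(N)\subset U(N)$ are irreducible and have distinct kernels, so $|\cl I_G(N)|\ge|T|$. By Theorem \ref{unif} and Proposition \ref{key},
$$\sum\nolimits_{g\in\Sigma_N}\|\pi(g)v-v\|^2+\frac1m\sum\nolimits_j\|\pi(u_j)v-v\|^2\ge c\|v\|^2$$
in every non-trivial irreducible representation. By disintegration the same holds in every representation without invariant vectors. List the involutions $u_j$ once, list the elements of $\Sigma_N$ and their inverses $m$ times each, and double the length of the list by adding copies of $1$. We get $M\le Cm$ elements $g_i$ whose average has norm at most $\lambda=1-c$ in all these representations.

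We improve $\lambda$ by derandomized squaring \cite{RV}. For any $\mu>0$ there is a regular multigraph on $\{1,\dots,M\}$, of degree depending only on $\mu$, whose non-trivial normalized eigenvalues are at most $\mu$ in modulus. The average of $\pi(g_ig_k)$ over its oriented edges has norm at most $\lambda^2+\mu$. After a number of such steps that depends only on $\delta$, we have at most $K_\delta m$ elements whose average has norm at most $(1-\delta)/2$. Given $n\ge2K_\delta/(1-\delta)$, take $m=\lfloor n(1-\delta)/(2K_\delta)\rfloor$. Repeat the list as often as its length fits into $n$, and complete it with at most $n(1-\delta)/2$ copies of $1$. Then \eqref{gap} holds, and \eqref{card} gives the count. The subgroup $H$ generated by the list is $G$, as one sees by applying \eqref{gap} to the orthogonal complement of the invariant vectors in $\ell_2(G/H)$.
\end{proof}

\section{Orthogonal Groups over the Dyadic Rationals}

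We call a pair $x,y$ of unit vectors of $R^N$ \emph{primitive} if $x\not\equiv\pm y$ modulo every odd prime. Equivalently, the coordinates of $y-\la x,y\ra x$ generate the unit ideal of $R$. Orthogonal pairs are primitive.

\begin{lem}\label{witt}
For $N\ge9$, primitive pairs with the same scalar product lie in the same $\Lambda_N$-orbit.
\end{lem}

\begin{proof}
By Lemma \ref{basic} we may take $x=e_N$ in both pairs. So let $z,z'\in R^{N-1}$ have the same length, and suppose that the coordinates of each generate the unit ideal. We must map $z$ to $z'$ by an element of $\Lambda_{N-1}$. This is a standard use of strong approximation. Write $O'$ for the subgroup of rotations with trivial spinor norm.

By Witt's theorem there is a rational isometry $g$ with $gz=z'$. Since $z^\perp$ represents every positive rational, we can take $g\in O'(\Q)$. For $p$ odd, Witt's theorem over $\Z_p$ \cite[\S 4]{Kn} gives an integral isometry $g_p$ with $g_pz=z'$. Since $z^\perp$ contains a unimodular $\Z_p$-lattice of rank $2$, we can take $g_p\in O'(\Q_p)$. We take $g_p=g$ for almost all $p$. The space $z^\perp$ is isotropic over $\Q_2$. So \cite[104:4]{OM} gives a rational $k\in O'(z^\perp)$ that is arbitrarily close to $g^{-1}g_p$ at any prescribed finite set of odd primes, and integral at all other odd primes. For a large enough set, $gk\in\Lambda_{N-1}$.
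\end{proof}

The \emph{continuous part} of a representation of $\Lambda_N$ is the closed span of its finite dimensional subrepresentations that extend continuously to $O(N)$. If $\xi$ is fixed by the stabilizer of $e_1$, we put $\xi_{ge_1}=\pi(g)\xi$. This defines $\xi_x$ for every unit vector $x\in R^N$. The first half of the next proof is a variant of the incidence argument in Lafforgue's proof of strong property (T) \cite{La}.

\begin{lem}\label{cont}
Let $N\ge64$. If $\xi$ is fixed by the stabilizer of $e_1$ and is orthogonal to the continuous part, then for every primitive pair with $|\la x,y\ra|\le\frac12$ we have
$$|\la\xi_x,\xi_y\ra|\le2^{8-N/2}\|\xi\|^2.$$
\end{lem}

\begin{proof}
We may assume that $\|\xi\|=1$ and that the continuous part is zero. By Lemma \ref{witt}, $\la\xi_x,\xi_y\ra=\phi(\la x,y\ra)$ on primitive pairs, for some function $\phi$. Fix $s_0\in R$ with $|s_0|\le\frac12$, and put $k=N-13$. We first claim that
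\begin{equation}\label{osc}
\limsup_{\eta\in R,\ \eta\to0}|\phi(s_0+\eta)-\phi(s_0)|\le2^{1-k/2}.
\end{equation}
Fix integers $L,J$ and a power $\gamma$ of $2$ with $k\gamma^2\le\frac18$. Put $J'=J+kL+1$. For $b\in\{0,1\}^k$, $b'\in\{1,\dots,L\}^k$ and integers $|i|\le J$, $|j|\le J'$, set
\begin{align*}
x(i,b)&=(\tfrac12,\tfrac12;\ \ 2\eta i,\ \tfrac12;\ \ \gamma b;\ \ \tfrac14;\ \ *;\ \ 0),\\
y(j,b')&=(s_0,s_0;\ \ \tfrac12,\ -2\eta j;\ \ \eta\gamma^{-1}b';\ \ 0;\ \ 0;\ \ *).
\end{align*}
The last two groups have four coordinates each. The entries $*$ are chosen to make unit vectors, which is possible for small $\eta$. All pairs $x(i,b),y(j,b')$ are primitive, because of the entry $\frac14$, and their scalar product is $s_0+\eta(i-j+b\cdot b')$.

For $l=0,1$ let $(T_lF)(i,b)=\E_{b'}F(i+b\cdot b'-l,\,b')$. We view $T_l$ as an operator between $L_2$-spaces, with the counting measure on $\Z$ and the uniform probabilities in $b$ and $b'$. After a Fourier transform on $\Z$ it becomes $z^{-l}M_z^{\otimes k}$, $|z|=1$. Here $M_z:L_2(\{1,\dots,L\})\to L_2(\{0,1\})$ has kernel $z^{bb'}$, so that
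$$\|M_z\|^2=\tfrac12+\tfrac12\Big|L^{-1}\sum\nolimits_1^Lz^{q}\Big|.$$
Hence $\limsup_{L\to\infty}\|T_1-T_0\|\le2^{1-k/2}$. Now take the vector valued functions $F(j,b')=\xi_{y(j,b')}$ and $F'(i,b)=\xi_{x(i,b)}$, extended by zero. Then $\la F',T_lF\ra=(2J+1)\phi(s_0+l\eta)$. So the left side of \eqref{osc} is at most $\|T_1-T_0\|\,((2J'+1)/(2J+1))^{1/2}$. Letting $J$ and then $L$ tend to infinity, we get \eqref{osc}.

Next we show that $\phi$ has nearly mean zero around $s_0$. Let $\psi\ge0$ be a continuous function supported near $s_0$, with $\psi(s_0)>0$. Let $y$ be the image of $e_1$ under $l$ steps of a lazy symmetric random walk generating $\Lambda_N$. When $l\to\infty$, $y$ equidistributes on the sphere. So $\E_y\psi(\la x,y\ra)$ tends to a constant $\bar\psi>0$, uniformly in $x$, and $\mathbb P(y_N=0)\to0$. For each $q$ the representation $(\CC^N)^{\otimes q}\otimes\pi$ has no invariant vector, so $\E_y\,y^{\otimes q}\otimes\xi_y\to0$ in norm. Approximating $\psi$ by polynomials, we get
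\begin{equation}\label{mean}
\sup\nolimits_x|\E_y\,\psi(\la x,y\ra)\la\xi_x,\xi_y\ra|\to0.
\end{equation}

To control the non-primitive pairs, let $x$ be the image of $e_1$ under $l'$ steps of an independent walk of the same kind on $\Lambda_{N-1}$, so that $x_N=0$. For an odd prime $p$, let $O_p$ be the $\Lambda_{N-1}$-orbit of $e_1$ mod $p$. We have $|O_p|\ge p^{N-5}$, since any $N-5$ residues are represented by small elements of $R$, and four more entries complete these to a unit vector. The congruence subgroup of level $p$ has closure containing $SO(N-1)$. So when $l'\to\infty$, the law of $(x,\,x\bmod p)$ tends to the product of the uniform measures on $S^{N-2}$ and on $O_p$. If $y_N\ne0$, the congruence $x\equiv\pm y$ can only hold modulo one of the finitely many odd primes dividing $y_N$. Therefore, in the limit $l'\to\infty$, the non-primitive pairs carry at most a fraction $\sum_{p\ge3}2p^{5-N}\le4\cdot3^{5-N}$ of $\E_x\psi(\la x,y\ra)$.

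We now average $\psi(\la x,y\ra)(\la\xi_x,\xi_y\ra-\phi(s_0))$ over $x$ and $y$, and let $l'$ and then $l$ tend to infinity. By \eqref{mean},
$$|\phi(s_0)|\le\sup\{|\phi(s)-\phi(s_0)|\ :\ s\in R,\ \psi(s)>0\}+8\cdot3^{5-N}.$$
Shrinking the support of $\psi$ and using \eqref{osc} completes the proof.
\end{proof}

For continuous representations the next lemma is a form of the spectral gap of Kac's random walk \cite{Ja}. The proof is an induction on the dimension in the style of \cite{CCL}. We write $P_I=P_{\Lambda_I}$ and $[j]=\{1,\dots,j\}$, and we fix $k=64$ for the rest of this section.

\begin{lem}\label{kac}
If $v$ is fixed by the symmetric group $\mathfrak S_N$, then $\|v-P_{[N]}v\|^2\le CN\|v-P_{[k]}v\|^2$.
\end{lem}

\begin{proof}
Put $v_j=P_{[j]}v$ and $d_j=\|v_j-v_{j+1}\|^2$. Fix $k\le j<N$, and let $\theta$ be the transposition $(j,j+1)$. The vector $\xi=v_j-v_{j+1}$ is fixed by $\Lambda_{[j]}$ and is orthogonal to the $\Lambda_{[j+1]}$-fixed vectors. We claim that
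$$\la\pi(\theta)\xi,\xi\ra\le\kappa_j\|\xi\|^2,\qquad\kappa_j=3/j^2.$$
For the component of $\xi$ orthogonal to the continuous part of the restriction to $\Lambda_{[j+1]}$, this follows from Lemma \ref{cont}. The other component is a sum of zonal spherical harmonics of positive degree on $S^j$. The normalized zonal function takes on the equator the value $0$ in odd degree, and the value $(-1)^l\prod_{i=1}^l\frac{2i-1}{j+2i-2}\le\kappa_j$ in degree $2l$. This proves the claim.

The vector $w=v_{j-1}-v_{j+1}$ is fixed by $\theta$, and $\|w\|^2=d_{j-1}+d_j$. Hence
$$(2d_j)^2=\la w,\xi+\pi(\theta)\xi\ra^2\le(d_{j-1}+d_j)\cdot2d_j(1+\kappa_j),$$
that is, $d_j\le\frac{1+\kappa_j}{1-\kappa_j}d_{j-1}$. Since $\sum\kappa_j<\infty$, we get $d_j\le Cd_{k-1}\le C\|v-v_k\|^2$ for all $j\ge k$. Now sum over $j$.
\end{proof}

We will use Kassabov's theorem \cite{Ka1} that the groups $\mathfrak S_N$ have generating sets of bounded size with Kazhdan constants bounded below. These generators were used for a related purpose, the construction of unitary designs, in \cite{CH}.

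\begin{proof}[Proof of Theorem \ref{unif}]
Fix a finite set $S$ of involutions generating $\Lambda_k$. Let $M=\lfloor N/2k\rfloor$, and let $B_1,\dots,B_{2M}\subset[N]$ be disjoint blocks of size $k$. For $g\in S$ and $I\subset[2M]$, let $g_I$ act as $g$ on each $B_i$, $i\in I$. Let $\Sigma_N$ consist of Kassabov's generators and of the elements $g_{[M]}$ and $g_{\{1\}}$, $g\in S$.

Suppose that $\Sigma_N$ moves $v$ by at most $\vp$. At the cost of a constant factor we may assume that $v$ is fixed by $\mathfrak S_N$. Any $I\subset[M]$ of even size is the symmetric difference of two subsets of $[2M]$ of size $M$. So every $g_I$ with $I\subset[M]$ moves $v$ by at most $3\vp$, and the same is true of the projection $Q_g=\E_{I\subset[M]}\pi(g_I)$. The projections $P_i=P_{B_i}$ commute with each other and with the $Q_g$. On a joint eigenspace where some $P_i$, $i\le M$, vanishes, we have $\sum_g(1-Q_g)\ge\frac12\sum_g(1-\pi(g_{\{i\}}))\ge c$, by property (T) for $\Lambda_k$. Hence
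$$\|v-P_1\cdots P_Mv\|\le C\vp.$$
By symmetry the numbers $\rho_j=\|(1-P_{j+1})P_1\cdots P_jv\|^2$ are non-increasing in $j$. Their sum over $0\le j<M$ is at most $C\vp^2$, so $\rho_j\le C\vp^2/N$ for $j\ge M-k$.

Now let
$$v'=P_{\mathfrak S_N}P_1\cdots P_Mv=\E_{\theta\in\mathfrak S_N}P_{\theta B_1}\cdots P_{\theta B_M}v,$$
so that $\|v-v'\|\le C\vp$. Fix $\theta$. Let $P'$ be the product of the $P_{\theta B_i}$ over those $i\le M$ for which $\theta B_i$ meets $[k]$, and let $B$ be the union of $[k]$ and these blocks. Let $z$ be the image of $v$ under the remaining $j\ge M-k$ projections. Then $|B|\le k^2$, and $z$ is fixed by the permutations of $B$. The Kazhdan group $\Lambda_B$ is generated by these permutations and $\Lambda_{[k]}$. Therefore
$$\|(1-P_{[k]})P'z\|^2\le\|(1-P_B)z\|^2\le C\|(1-P_{[k]})z\|^2=C\rho_j\le C\vp^2/N.$$
Averaging over $\theta$, we get $\|v'-P_{[k]}v'\|^2\le C\vp^2/N$. Lemma \ref{kac} applied to $v'$ finishes the proof.
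\end{proof}

\section{Characters and Tensors of Low Order}

In this section we rely on two rigidity theorems.

\smallskip\noindent{\bf Character rigidity} (Bader, Boutonnet and Houdayer \cite{BBH}). For a lattice in a connected almost simple algebraic group of rank at least $2$ over a local field, every extremal character either is supported on a finite normal subgroup or is the normalized trace of a finite dimensional irreducible representation. This applies to $\Omega_N\subset SO(N,\Q_2)$.

\smallskip\noindent{\bf Superrigidity} (Margulis \cite[Ch.~VIII]{Ma}). Let $\tilde\Omega_N$ be the preimage of $\Omega_N$ in ${\rm Spin}(N)$, an $S$-arithmetic group of rank at least $2$. Every finite dimensional irreducible representation of $\tilde\Omega_N$ has the form $\rho_c\otimes\rho_f$, where $\rho_c$ is a continuous irreducible representation of ${\rm Spin}(N)$ and $\rho_f$ is irreducible with finite image.

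\begin{lem}\label{fin}
Let $N\ge64$, and let $\rho$ be an irreducible representation of $\Lambda_N$ with finite image. Then either $\rho(\sigma)=I$ or $\tau(\rho(\sigma))\le\frac23$.
\end{lem}

\begin{proof}
For unit vectors $x$, put $q_x=\frac12(I-\rho(r_x))$ and $\mu=\tau(q_x)$. After tensoring with the determinant if necessary, $\mu\le\frac12$. Let $\Lambda_N$ act on $L_2(\tau)$ by conjugation. Since the image is finite, the continuous part consists of the scalars and of copies of the determinant. The vector $q_{e_1}-\mu I$ is orthogonal to both, because it has trace zero and is fixed by $r_{e_2}$. So Lemma \ref{cont} gives
$$\tau(q_xq_y)\le\mu^2+\omega\mu,\qquad\omega=2^{-24},$$
for primitive pairs with $|\la x,y\ra|\le\frac12$.

Let $h_1,\dots,h_4$ be an orthonormal basis of $R^4$ with entries $\pm\frac12$. Then $\prod_1^4r_{e_i}=\prod_1^4r_{h_i}$. Let $Q$ be the spectral projection of the image of this involution for the eigenvalue $-1$. From the two expressions we get $q_{e_1}Q\ge q_{e_1}-\sum_{i=2}^4q_{e_1}q_{e_i}$ and $Q\le\sum_iq_{h_i}$. Comparing the resulting bounds for $\tau(q_{e_1}Q)$, we find $\mu\le7(\mu^2+\omega\mu)$. Thus $\mu=0$ or $\mu\ge\frac18$. In the second case $\tau(\rho(\sigma))\le(1-2\mu)^2+4\omega\mu\le\frac23$.
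\end{proof}

\begin{lem}\label{char}
Let $\rho$ be a finite dimensional irreducible representation of $\Omega_N$ with $\tau(\rho(\sigma))\ge1-\gamma$, where $\gamma\le1/100$. Then $\rho$ is a subrepresentation of the traceless tensors in $(\CC^N)^{\otimes d}$, for some $d\le C\gamma N$.
\end{lem}

\begin{proof}
Write $\rho=\rho_c\otimes\rho_f$. Then $\rho'=\rho_f\otimes\bar\rho_f$ is a representation of $\Omega_N$ with finite image, and $\tau(\rho'(\sigma))\ge1-2\gamma$. Embed $\Lambda_{N-3}$ in $\Omega_N$ by multiplying each element by the element of $E$ that has the same determinant and spinor norm. By Lemma \ref{fin}, applied to the irreducible components of the restriction of $\rho'$, the vectors fixed by $\Omega_{N-3}$ have relative codimension at most $6\gamma$.

By Lemma \ref{basic} and Schreier's lemma, $\Omega_N$ is generated by elements that involve at most $7$ coordinates. So it is generated by the eight conjugates of $\Omega_{N-3}$ that correspond to eight disjoint triples of coordinates. Hence the $\Omega_N$-fixed vectors of $\rho'$ have relative dimension at least $1-48\gamma>\frac14$. By Schur's lemma this relative dimension is $(\dim\rho_f)^{-2}$, so $\dim\rho_f=1$. The two lifts of $\sigma$ to ${\rm Spin}(N)$ are conjugate, and the character of $\rho_c$ does not vanish on them. So $\rho_c$ is a representation of $SO(N)$. As $\Omega_N$ is perfect, $\rho=\rho_c$.

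Let $\lambda$ be the highest weight of $\rho$, and let $d=\sum|\lambda_i|$. Let $X_{ij}=-X_{ji}$ be the self-adjoint generator of the rotations in the plane $(e_i,e_j)$. Then
$$\sum\nolimits_{i,j}X_{ij}^2=\kappa I,\qquad\kappa=2\sum\nolimits_i\lambda_i(\lambda_i+N-2i)\ge\max\{2\lambda_1^2,\ Nd\},$$
where the second lower bound follows from Chebyshev's sum inequality. Put $s=\tau(X_{12}^2)=\kappa/(N(N-1))$. We claim that
\begin{equation}\label{four}
\tau(X_{12}^4)\le9s^2+13s.
\end{equation}
The self-adjoint matrix $\mathbb X=\sqrt{-1}\,[X_{ij}]$ acts on $\CC^N\otimes\rho$ as half a difference of Casimir operators. The components of $\CC^N\otimes\rho$ have highest weights $\lambda\pm e_i$ or $\lambda$, and this gives $\|\mathbb X\|\le\lambda_1+N$. Let $x,y$ be independent standard Gaussian vectors. Then $X(x,y)=\sum x_iy_jX_{ij}$ is conjugate to $|x\wedge y|X_{12}$, and $\E|x\wedge y|^4\ge(N(N-1))^2$. Moreover $\sum_jX(x,e_j)^2=\sum_{i,i'}x_ix_{i'}(\mathbb X^2)_{ii'}$. By Wick's formula and Cauchy--Schwarz, first in $y$ and then in $x$,
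$$\E\,\tau(X(x,y)^4)\le3\,\E\,\tau\Big(\big(\sum\nolimits_jX(x,e_j)^2\big)^2\Big)\le3\big(\kappa^2+2({\rm tr}\otimes\tau)(\mathbb X^4)\big)\le3\kappa^2+6\kappa(\lambda_1+N)^2.$$
The last expression is at most $9\kappa^2+12N^2\kappa$, which proves \eqref{four}.

By \eqref{four}, the support projection of $X_{12}$ has trace at least $s/(9s+13)$. On the other hand, every plane rotation $g$ is a product of two conjugates of $\sigma$, so $\tau(|\rho(g)-I|^2)\le8\gamma$. Averaging over the angle, we see that the same trace is at most $4\gamma$. Hence $s\le C\gamma$, and $d\le Ns\le C\gamma N$. By Weyl's construction, $\rho$ is realized in the traceless tensors of order $d$.
\end{proof}

\begin{pro}\label{low}
There is an absolute constant $\gamma_0>0$ with the following property. Let $\pi$ be a non-trivial irreducible representation of $\Omega_N^T$. Let $v$ be a unit vector fixed by the diagonal copy of $\Omega_N$, such that $\|\pi(\sigma^A)v-v\|\le\gamma_0$ for all $A\subset T$. Then
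$$\frac1m\sum\nolimits_j\|\pi(u_j)v-v\|^2\ge c_1.$$
\end{pro}

\begin{proof}
Put $\eta=c_1/12$. The von Neumann algebra $\cl M_t$ generated by the $t$-th factor of $\Omega_N^T$ is a factor, since $\pi$ is irreducible. Since $v$ is fixed by the diagonal, $\chi_t(g)=\la\pi(g^{\{t\}})v,v\ra$ is invariant under conjugation. So $v$ defines a normal trace on $\cl M_t$, and $\chi_t$ is an extremal character. We have $\chi_t(\sigma)\ge1-\gamma_0^2/2$, and $\sigma$ lies in no finite normal subgroup. By character rigidity $\cl M_t$ is finite dimensional. Thus $\pi=\otimes_t\pi_t$, and by Lemma \ref{char} each $\pi_t$ sits in the traceless tensors of some order $d_t\le\eta N$, if $\gamma_0$ is small.

So we may regard $v$ as an $SO(N)$-invariant vector in $(\CC^N)^{\otimes d}$, with $d=\sum d_t\ge1$. Each leg $i\le d$ carries a label $t(i)\in T$. Let $S_{ik}$ be the flip of the legs $i$ and $k$, and let $\Pi_{ik}$ be the projection onto $\sum_le_l\otimes e_l$ in these legs. Then $\Pi_{ik}v=0$ when $t(i)=t(k)$. If $U=\otimes_iU_i$ with $U_i\in O(N)$, and $i,k,l$ are distinct, a direct computation gives
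\begin{equation}\label{tele}
\|\Pi_{ik}U\Pi_{ik}\|=|\tau(U_i^*U_k)|,\qquad\|\Pi_{il}U\Pi_{ik}\|=1/N.
\end{equation}

We claim that $d\le\eta N$. Otherwise there is $A_0\subset T$ such that the number $d'$ of legs with label in $A_0$ lies between $\eta N$ and $2\eta N$. In this paragraph sums run over these legs only. Let $p$ be the projection onto a real $2$-plane, let $p_i$ be $p$ acting on the leg $i$, and let $Q=\E_{A\subset A_0}\pi((I-2p)^A)$. This is the projection onto the vectors in which each label in $A_0$ has an even number of legs in the plane. Since $v$ is $SO(N)$-invariant, $\la(1-Q)v,v\ra\le\gamma_0^2$. The $p_i$ commute, and on their joint eigenspaces one checks that
$$1-Q\ge\sum_ip_i-\sum_{i<k}p_ip_k-\sum_{i<k,\ t(i)=t(k)}p_ip_k.$$
Now average over all planes. We have $\E p_i=2/N$. By invariance $\E p_ip_k=\alpha+\alpha'(S_{ik}+N\Pi_{ik})$ for scalars $\alpha,\alpha'$, and taking traces against $I$ and $S_{ik}$ shows that $0\le\alpha'\le2/N^2$ and $\alpha\le4/N^2$. So $\E p_ip_k\le6/N^2+2\Pi_{ik}/N$. By \eqref{tele} with $U=I$, $\sum_{k\ne i}\Pi_{ik}\le1+d'/N$. Therefore
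$$\gamma_0^2\ge\frac{2d'}N-\frac{d'}N\Big(1+\frac{d'}N\Big)-\frac{6d'^2}{N^2}\ge\eta(1-14\eta).$$
This is false for small $\gamma_0$, and the claim is proved.

Let $L_{ll'}=e_{ll'}-e_{l'l}$. Invariance gives $\sum_iL^{(i)}_{ll'}v=0$. Apply $L^{(1)}_{ll'}$ and sum over $l<l'$. This yields the classical identity
$$(N-1)v=\sum\nolimits_{k\ge2}(N\Pi_{1k}-S_{1k})v.$$
So with $v_k=\Pi_{1k}v$ we have $\|v-\sum v_k\|\le d/N\le\eta$, and hence $\sum\|v_k\|^2\le1+\eta$. By \eqref{tele},
$$|\la\pi(u_j)v,v\ra|\le3\eta+\sum\nolimits_k\big(|\tau(u_j(t(1))^*u_j(t(k)))|+\eta\big)\|v_k\|^2.$$
Only the $k$ with $t(k)\ne t(1)$ contribute. By \eqref{sep} the average over $j$ is at most $1-c_1+6\eta=1-c_1/2$, and the result follows.
\end{proof}

\section{Reading the Code}

Let $\pi$ be a representation of $G$ and let $v$ be a $D$-fixed unit vector. Put
$$\ell(g)=\|\pi(g)v-v\|,\qquad\vp^2=\frac1m\sum\nolimits_j\ell(u_j)^2.$$
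The function $\ell$ is subadditive, vanishes on $D$, and is invariant under conjugation by $D$. Let $A_{jbc}=\{t\in T\mid t_{jbc}=1\}$. The word in the next proof is Grover's iteration \cite{Gr}. As in \cite{BHMT}, one modified step makes it exact; here this step must be defined over $R$.

\begin{lem}\label{read}
For each $j$ we have $\nu^{-2}\sum_{b,c}\ell(\sigma^{A_{jbc}})^2\le C\ell(u_j)^2$.
\end{lem}

\begin{proof}
Let $x_c=x_c(t)$ be the vectors used to define $u_j(t)$. The roots $\alpha$ of $E_8$ lie in $R^8$ and have squared length $2$. The reflections $r_{\alpha\otimes e_b}$, $b\le\nu$, define a homomorphism from $W^\nu$ to $D$, where $W$ is the Weyl group. The reflections $r_{\alpha\otimes x_c}=u_j\,r_{\alpha\otimes e'_c}\,u_j^{-1}$, $c\le\nu$, define a second homomorphism from $W^\nu$ to $G$. The first fixes $v$ and the second fixes $\pi(u_j)v$. Moreover $r_{\alpha\otimes e_b}$ commutes with $r_{\alpha'\otimes x_c}$ when $\alpha\perp\alpha'$. So Theorem \ref{e8} applies.

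Fix one root $\alpha$. For an isometry $g$ of $V$, possibly depending on $t$, let $\tilde g$ act as $g$ on $\alpha\otimes V$ and trivially on the orthogonal complement. Thus $\tilde r_x=r_{\alpha\otimes x}$, and $\tilde g\in D$ when $g$ does not depend on $t$. Theorem \ref{e8} gives a vector $v'$ with
$$\|v-v'\|^2+\sum\nolimits_b\|\pi(\tilde r_{e_b})v'-v'\|^2+\sum\nolimits_c\|\pi(\tilde r_{x_c})v'-v'\|^2\le C\ell(u_j)^2.$$
By the triangle inequality, for any integer $0\le L\le8\sqrt\nu$,
\begin{equation}\label{grover}
\nu^{-2}\sum\nolimits_{b,c}\ell\big((\tilde r_{x_c}\tilde r_{e_b})^L\big)^2\le C(1+L^2/\nu)\,\ell(u_j)^2\le C\ell(u_j)^2.
\end{equation}

Now fix $b,c$, and write $e=e_b$ and $s=s_j(t)_{bc}$. Then $x=sx_c$ has the form $z+ae$, where $z$ depends on $t$, is orthogonal to $e,f_1,\dots,f_6$, and satisfies $|z|^2=1-a^2$. Note that $r_x=r_{x_c}$. Let $\sin\vartheta=a$. The map $r_xr_e$ rotates the plane of $z$ and $e$ by the angle $\pi-2\vartheta$. Choose $L\le1/a$ with $|2L\vartheta-\pi/2|\le\vartheta$. If $\theta$ is the transposition of $e$ and $f_1$, then
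$$(r_xr_e)^L\theta x=\gamma z+\mu e+af_1,\qquad|\gamma|\le a,\quad|\mu|\ge1-a^2.$$
Here $\gamma,\mu$ are polynomials in $a$ with integer coefficients, and do not depend on $t$.

The number $\zeta=\gamma(2a^2-1)/(2a)$ lies in $R$, and $|\zeta|\le\frac12$. Take $y_0\in R$ so close to $\zeta/\mu$ that $y_1=(\zeta-\mu y_0)/a$ satisfies $y_0^2+y_1^2<1$. Using $f_2,\dots,f_5$, complete $y_0e+y_1f_1$ to a unit vector $y$. By Lemma \ref{basic} there is an isometry $k$ of the $R$-span of $e,f_1,\dots,f_5$ with $ke=y$; we extend it by the identity. Then $kr_xk^{-1}=r_{z+ay}$, and
$$\la\gamma z+\mu e+af_1,\ z+ay\ra=\gamma(1-a^2)+a\zeta=\gamma/2.$$
So the word $w=kr_xk^{-1}(r_xr_e)^L\theta$ maps $x$ to the unit vector $p=\mu e+af_1-\gamma ay$, which does not depend on $t$. Also $w$ fixes $f_6$.

It follows that $g=\tilde wu_j\in G$ maps $\alpha\otimes e'_c$ to $s\,\alpha\otimes p$ and fixes $\alpha\otimes f_6$. Consider the unit vectors $\xi=\frac12\alpha\otimes(f_6+e'_c)$ and $\xi_{\pm}=\frac12\alpha\otimes(f_6\pm s^0_{jbc}\,p)$, which do not depend on $t$. The last two are orthogonal. We have $g\xi=\xi_+$ if $t_{jbc}=0$ and $g\xi=\xi_-$ if $t_{jbc}=1$. Hence
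$$g\,r_\xi\,g^{-1}r_{\xi_+}=(r_{\xi_-}r_{\xi_+})^{A_{jbc}},$$
and the right side is conjugate under $D$ to $\sigma^{A_{jbc}}$. Therefore
$$\ell(\sigma^{A_{jbc}})\le2\ell(g)\le6\ell(u_j)+2\ell\big((\tilde r_{x_c}\tilde r_{e_b})^L\big),$$
and \eqref{grover} completes the proof.
\end{proof}

Apart from its first paragraph, the next proof is the argument of \cite{EJ} for $EL_3$.

\begin{lem}\label{all}
For every $A\subset T$ we have $\ell(\sigma^A)\le C\vp$.
\end{lem}

\begin{proof}
Let $\F=\F_8$. The action on the projective plane embeds the simple group $SL_3(\F)$ into the alternating group $\mathfrak A_{73}\subset\Omega_N$. So $SL_3(\F^T)=SL_3(\F)^T\subset G$. Since $\mathfrak A_{73}$ is simple, $\ell(g^A)$ and $\ell(\sigma^A)$ agree up to an absolute constant factor whenever $1\ne g\in\mathfrak A_{73}$. Write $i=(j,b,c)$, and let $U\subset\F^T$ be the $\F$-span of the indicator functions $1_{A_i}$. A non-zero linear form $\varphi$ on $U$ is a combination of evaluations at points of $T$. So $(\varphi(1_{A_i}))_i$ is a non-zero element of $\cl C\otimes\F$, and at least a tenth of its entries are non-zero. Hence every non-trivial additive character of $U$ has average at most $\frac9{10}$ over the elements $\lambda1_{A_i}$, $\lambda\in\F$. With $E_{kl}$ denoting elementary matrices, Lemma \ref{read} now gives
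$$\|v-P_{E_{31}(U)}v\|^2\le5\,\E_{i,\lambda}\,\ell(E_{31}(\lambda)^{A_i})^2\le C\vp^2.$$

Let $H_1=E_{12}(\F)$, $H_2=E_{23}(\F)$ and $H_3=E_{31}(\F+U)$. Put $Q_k=1-P_{H_k}$ and $\Delta=Q_1+Q_2+Q_3$. Since $v$ is fixed by $D$, we have $\la\Delta v,v\ra\le C\vp^2$. Any two $H,H'$ of these groups generate a nilpotent group of class $2$. In an irreducible representation of it the commutators act by scalars. If these scalars are all $1$, then $P_H$ and $P_{H'}$ commute. Otherwise the $h'\in H'$ whose image commutes with that of $H$ form a proper $\F$-subspace, and $P_H\pi(h')P_H=0$ for all other $h'$. In that case $\|P_HP_{H'}\|^2\le\frac18$. By the structure of pairs of projections, in both cases
$$Q_kQ_l+Q_lQ_k\ge-8^{-1/2}(Q_k+Q_l).$$
Summing, we get $\Delta^2\ge(1-2^{-1/2})\Delta$. So $v$ is within $C\vp$ of a vector fixed by all three groups. They generate $SL_3(\F^T)$, because $\F+U$ separates the points of $T$ and hence generates the ring $\F^T$. In particular $\ell(E_{12}(1)^A)\le C\vp$ for all $A$.
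\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The restriction of $\pi$ to $\Omega_N^T$ is a sum of at most four irreducible representations. The component of $v$ in one of them has norm at least $\frac12$. After normalization this component is fixed by the diagonal copy of $\Omega_N$, is moved by at most $C\vp_0$ by every $\sigma^A$ (Lemma \ref{all}), and is moved by at most $2\vp_0$ in quadratic mean by the $u_j$. If $\vp_0$ is small, Proposition \ref{low} shows that this summand is trivial. Since $\Omega_N^T$ is normal and $\pi$ is irreducible, $\Omega_N^T$ acts trivially. Then $v$ is fixed by $G$, and $\pi$ is trivial.
\end{proof}

\noindent{\bf Problems:}\\
1) Is there one Kazhdan group $G$ with $|\cl I_G(N)|\ge\exp(cN^2)$ for infinitely many $N$? Our proof uses relations whose length grows with $N$, so it does not give this. A related question, raised in \cite{HJK}, is whether a ${\rm II}_1$ factor with property (T) can have positive $1$-bounded entropy.\\
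2) In Theorem \ref{main}, can $n(1-\delta)$ be replaced by $C\sqrt n$ while keeping $\exp(cN^2)$ representations?

\section{Appendix}

Let $W$ be the Weyl group of $E_8$. We identify opposite roots, so that $\alpha$ runs over $120$ values, and we write $\E$ for the average over them. We use three facts. The reflections $r_\alpha$ form one conjugacy class. Eight of them generate $W$. The graph that joins orthogonal roots is strongly regular, with eigenvalues $63$ (simple), $3$ and $-9$, see \cite{BM}.

Let $\pi^1,\pi^2$ be two representations of $W^\nu$ on the same Hilbert space. We denote by $r^i_{\alpha,b}$ the image under $\pi^i$ of the reflection $r_\alpha$ in the $b$-th factor. The point of the following statement is that $C$ does not depend on $\nu$.

\begin{thm}\label{e8}
Assume that $r^1_{\alpha,b}$ commutes with $r^2_{\alpha',c}$ for all $b,c$ whenever $\alpha\perp\alpha'$. If $v$ is within $\vp$ of a $\pi^1$-invariant vector and within $\vp$ of a $\pi^2$-invariant vector, then there is a vector $v'$ such that
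$$\|v-v'\|^2+\sum\nolimits_{i,\alpha,b}\|r^i_{\alpha,b}v'-v'\|^2\le C\vp^2.$$
\end{thm}

The conclusion resembles that of the detectability lemma \cite{AALV}. That lemma needs each term to commute with all but boundedly many others, and this fails here. Instead we estimate the square of a Laplacian, as in \.Zuk's criterion \cite{Zu}, and we do so at every scale $s\in(0,1]$. For one representation of $W^\nu$, put
$$q_{\alpha,b}=\tfrac12(1-r_{\alpha,b}),\qquad Z_\alpha=\sum\nolimits_bq_{\alpha,b},\qquad A_\alpha=1-e^{-sZ_\alpha},\qquad\bar A=\E A_\alpha.$$

\begin{lem}\label{loc}
There is an absolute constant $c_0>0$ such that
$$8\bar A^2-\E A_\alpha^2\ge c_0(\E A_\alpha^2-2s\bar A).$$
\end{lem}

\begin{proof}
It is enough to consider an irreducible representation $\otimes_b\rho_b$. We discard the trivial $\rho_b$, and let $n\ge1$ be the number of the others. Each $\E q_{\alpha,b}$ is a scalar $\mu_b$. We have $\mu_b\ge\frac18$, because eight generating reflections have no common fixed vector in $\rho_b$. Let $\bar\mu$ be the average of the $\mu_b$.

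Put $\beta=1-e^{-sn}$, $y_\alpha=A_\alpha/\beta$ and $z_\alpha=Z_\alpha/n$. By concavity $z_\alpha\le y_\alpha\le1$, and therefore $y_\alpha(1-y_\alpha)+y_\alpha-z_\alpha\ge z_\alpha(1-z_\alpha)$. With $\bar y=\E y_\alpha$ we have $8\bar y^2\ge2\bar y-\frac18$. Hence
\begin{equation}\label{yz}
\beta^{-2}(8\bar A^2-\E A_\alpha^2)\ \ge\ \E\,y_\alpha(1-y_\alpha)+\bar y-\tfrac18\ \ge\ \E\,z_\alpha(1-z_\alpha)+\bar\mu-\tfrac18\ \ge\ 0.
\end{equation}
If $n\le2$ this suffices, since then $A_\alpha^2\le2sA_\alpha$.

Let $n\ge3$. For a triple $J$ of factors, let $N_{\alpha,J}$ be the projection onto the vectors on which the three commuting projections $q_{\alpha,b}$, $b\in J$, do not all agree. Its average over $J$ is $\frac{3n}{n-1}z_\alpha(1-z_\alpha)$. So the third expression in \eqref{yz} is at least the average over $J$ of the operators
$$\tfrac29\,\E N_{\alpha,J}+\tfrac13\sum\nolimits_{b\in J}(\mu_b-\tfrac18).$$
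These are positive definite. Indeed, let $\xi\ne0$ be a null vector in $\rho_1\otimes\rho_2\otimes\rho_3$. Then $\mu_1=\frac18$, so $\dim\rho_1>1$, and $r_{\alpha,1}\xi=r_{\alpha,2}\xi=r_{\alpha,3}\xi$ for all $\alpha$. The reduced density of $\xi$ on the first factor commutes with $\rho_1$, so it is scalar. Also
$$r_{\alpha,1}r_{\alpha',1}\xi=r_{\alpha',2}r_{\alpha,3}\xi=r_{\alpha',1}r_{\alpha,1}\xi.$$
Thus $\rho_1$ has abelian image, a contradiction. As $W$ has finitely many irreducible representations, all these operators are bounded below by one constant $c_0>0$. So $8\bar A^2-\E A_\alpha^2\ge c_0\beta^2\ge c_0\,\E A_\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{e8}]
Let $A^i_\alpha$ be the operators associated with $\pi^i$ at scale $s$, and let $\Delta_s=\bar A^1+\bar A^2$. For a vector $w$, put $a^i_\alpha=A^i_\alpha w$, $\bar a^i=\E a^i_\alpha$ and $V_i=\E\|a^i_\alpha\|^2-\|\bar a^i\|^2$. If $\alpha\perp\alpha'$, the positive operators $A^1_\alpha$ and $A^2_{\alpha'}$ commute. Since the non-trivial normalized eigenvalues of the orthogonality graph are at most $\frac17$ in modulus, we get
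$$0\le\E_{\alpha\perp\alpha'}\la a^1_\alpha,a^2_{\alpha'}\ra\le\Re\la\bar a^1,\bar a^2\ra+\tfrac1{14}(V_1+V_2).$$
Together with Lemma \ref{loc} this gives
\begin{equation}\label{sq}
7\|\Delta_sw\|^2\ge\sum\nolimits_i\big(8\|\bar a^i\|^2-\E\|a^i_\alpha\|^2\big)\ge c_0\Big(\sum\nolimits_i\E\|a^i_\alpha\|^2-2s\la\Delta_sw,w\ra\Big).
\end{equation}

Now define
$$F(s)=\min\nolimits_w\big\{\|w-v\|^2+s^{-1}\la\Delta_sw,w\ra\big\}.$$
Taking $w=v$ shows that $F(1)\le2\vp^2$. Let $w$ be the minimizer at scale $s$. Then $\Delta_sw=s(v-w)$, so $\|\Delta_sw\|^2\le s^2F(s)$, while $\la\Delta_sw,w\ra\le sF(s)$. By \eqref{sq}, $\sum_i\E\|a^i_\alpha\|^2\le Cs^2F(s)$. For $x\ge0$ we have $2(1-e^{-x/2})\le(1-e^{-x})+(1-e^{-x})^2$. Using the same $w$ at scale $s/2$, we therefore find
$$F(s/2)\le F(s)+s^{-1}\sum\nolimits_i\E\|a^i_\alpha\|^2\le(1+Cs)F(s).$$
The product $\prod_k(1+C2^{-k})$ converges, so $F(2^{-k})\le C\vp^2$ for all $k$. Finally, when $s\le1/\nu$ we have $s^{-1}A^i_\alpha\ge\frac12Z^i_\alpha$, and $\la Z^i_\alpha w,w\ra=\frac14\sum_b\|r^i_{\alpha,b}w-w\|^2$. So the minimizer at any such scale $s=2^{-k}$ can be taken as $v'$.
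\end{proof}

\end{document}
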